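\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}

\newtheorem{Tm}{Theorem}[section]
\newtheorem{La}[Tm]{Lemma}
\newtheorem{Pn}[Tm]{Proposition}
\newtheorem{Dn}[Tm]{Definition}
\newtheorem{Rk}[Tm]{Remark}

\newcommand{\bpr}{\noindent\textbf{Proof.}\ }
\newcommand{\epr}{\hfill$\Box$\medskip}
\newcommand{\E}{\mathrm{e}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}
\newcommand{\clf}{\mathcal{F}}
\newcommand{\clw}{\mathcal{W}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\ov}{\overline}

\title{A short solution of the inverse problem for Dirac systems with locally summable potentials and rectangular Weyl functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A.~Sakhnovich proved that a locally square-summable rectangular potential of a Dirac system is uniquely recovered from the Weyl function. We give a short proof of this theorem, recovery procedure included, which needs only local summability. In place of a similarity theorem for Volterra operators, it uses the Paley--Wiener theorem and two Lagrange identities for one solution of the adjoint system.
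\end{abstract}

\section{Introduction}

This note concerns the Dirac system
\begin{equation}\label{sys}
y'(x,z)=\I\big(zj+jV(x)\big)y(x,z),\qquad x\ge 0,
\end{equation}
with the $m\times m$ coefficients
\begin{equation}\label{coef}
j=\begin{bmatrix}I_{m_1}&0\\0&-I_{m_2}\end{bmatrix},\qquad
V=\begin{bmatrix}0&v\\v^*&0\end{bmatrix},\qquad m=m_1+m_2 .
\end{equation}
The potential $v$ has size $m_1\times m_2$. Our only hypothesis is that its entries are summable on every finite interval $[0,\xi]$.

The inverse spectral theory of \eqref{sys} began with M.G.~Krein \cite{Kr}. For square matrix potentials see, for example, \cite{CG,Pu}. Uniqueness theorems for Dirac systems were also derived from the theory of canonical systems by Arov and Dym \cite{AD}. A procedure that recovers a rectangular potential from the Weyl function was given in \cite{FKRS1} for locally bounded $v$, and by A.~Sakhnovich \cite{Sa15} for locally square-summable $v$. The alternative procedure in \cite{Sa16} and the $A$-function approach in \cite{GS} both build on the similarity theorem proved in \cite{Sa15}.

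Let $u(x,z)$ be the $m\times m$ solution of \eqref{sys} with $u(0,z)=I_m$. We split its value at $z=0$ into block rows of heights $m_1$ and $m_2$, and define the Hamiltonian $H$:
\begin{equation}\label{bg}
u_0(x):=u(x,0)=\begin{bmatrix}\beta(x)\\ \gamma(x)\end{bmatrix},\qquad H:=\gamma^*\gamma .
\end{equation}

\begin{Dn}\label{DnW}
An $m_2\times m_1$ matrix function $\vp$, holomorphic in the open upper half-plane $\BC_+$, is a Weyl function of \eqref{sys} on $[0,\infty)$ if, for every $z\in\BC_+$, the entries of
\begin{equation}\label{Y}
Y(x,z):=u(x,z)\begin{bmatrix}I_{m_1}\\ \vp(z)\end{bmatrix}
\end{equation}
belong to $L^2(0,\infty)$.
\end{Dn}

Each system \eqref{sys} has exactly one Weyl function \cite{FKRS2}, although our proof uses nothing beyond the definition. For locally square-summable potentials, the next statement is the main theorem of \cite{Sa15} (Theorem 1.4 there).

\begin{Tm}\label{Main}
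A locally summable potential $v$ of system \eqref{sys} on $[0,\infty)$ is uniquely recovered from the Weyl function $\vp$, by the procedure of Theorem~\ref{TmIP} below.
\end{Tm}

The proof studies a single matrix function,
\begin{equation}\label{Z}
Z(x,z)=\begin{bmatrix}Z_1(x,z)&Z_2(x,z)\end{bmatrix}
:=\E^{\I xz}\begin{bmatrix}-\vp(z)&I_{m_2}\end{bmatrix}u(x,z)^{-1},
\end{equation}
where $Z_k$ has size $m_2\times m_k$. For $v=0$ we have $Z_2=\E^{2\I xz}I_{m_2}$, the kernel of the Fourier transform. In general, the transform with kernel $Z_2$ is close to the Fourier transform for large $\Im z$, and comparing the two gives an invertible operator $W_\xi$ (Section~2). Two Lagrange identities show that $W_\xi W_\xi^*$ and $W_\xi\gamma$ are explicit in terms of $\vp$, and this yields $H$ (Section~3). One linear differential equation then leads from $H$ to $v$ (Section~4).

The formula for $H$ is the one in \cite{FKRS1,Sa15}, and it belongs to L.~Sakhnovich's method of operator identities \cite{SaL}. In \cite{Sa15} it is reached by constructing and normalizing a similarity $E$ between a Volterra operator and integration, representing $u$ by the continuous factorization theorem, and linking the result to $\vp$ through high-energy asymptotics. Our $W_\xi$ plays the role of $E^{-1}$. Since it is written down directly in terms of $\vp$ and $u$, none of these steps is needed.

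Several ideas come from elsewhere. The equations for $Z$ are those of the continuous Schur algorithm \cite{BLK,YL}, and it is classical that Schur's recursion produces Cholesky factors of structured matrices \cite{KS}. A related factorization underlies the boundary control method \cite{BM}. The kernel computation in Section~3 is a standard device of de Branges--Rovnyak theory \cite{dBR}. Our contribution is the direct derivation in Sections 2 and 3, which also extends the procedure of \cite{Sa15} to locally summable potentials. If only uniqueness is wanted, Lemma~\ref{LaZ} and Remark~\ref{RkL} suffice.

Throughout, a prime means $d/dx$, $I$ is the identity operator, and $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix. The space $L^2_r$ consists of square-summable $\BC^r$-valued functions, with $(f,g)=\int g^*f$. Operators act on matrix functions column by column. By $P_\xi$ we denote restriction from $(0,\infty)$ to $(0,\xi)$. Functions on $(0,\xi)$ are extended by zero when necessary.

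\section{Invertibility result}

For a function $f$ on $(0,\infty)$ and a function $F$ on the line $\Im z=\eta$, put
\begin{gather*}
(\clf f)(z)=\int_0^\infty \E^{2\I xz}f(x)\,dx,\\
\|f\|_\eta^2=\int_0^\infty \E^{-4\eta x}\|f(x)\|^2dx,\qquad
|F|_\eta^2=\frac1\pi\int_{\BR}\|F(s+\I\eta)\|^2ds .
\end{gather*}
We use the Paley--Wiener theorem \cite[Theorem 19.2]{Ru}, together with Plancherel's formula, in the following form. \emph{For $a\ge0$, the transform $\clf$ maps the functions with $\|f\|_a<\infty$ one-to-one onto the functions $F$ holomorphic in $\Im z>a$ with $\sup_{\eta>a}|F|_\eta<\infty$. Moreover, $|\clf f|_\eta=\|f\|_\eta$ for $\eta>a$.}

In this section and the next, $\xi>0$ is fixed.

\begin{Pn}\label{PnW}
The formula
\begin{equation}\label{W}
(\clf\,\clw g)(z)=\int_0^\xi Z_2(x,z)g(x)\,dx,\qquad z\in\BC_+,
\end{equation}
defines a bounded operator $\clw$ from $L^2_{m_2}(0,\xi)$ to $L^2_{m_2}(0,\infty)$. The operator $W_\xi:=P_\xi\clw$ is boundedly invertible in $L^2_{m_2}(0,\xi)$.
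\end{Pn}

We first estimate $Z$. By \eqref{sys} and \eqref{Z},
\begin{equation}\label{Z'}
Z'=\I Z\big(z(I_m-j)-jV\big),\qquad Z(0,z)=\begin{bmatrix}-\vp(z)&I_{m_2}\end{bmatrix}.
\end{equation}
In blocks, the equation reads
\begin{equation}\label{Zb}
Z_1'=\I Z_2v^*,\qquad \big(\E^{-2\I xz}Z_2\big)'=-\I\,\E^{-2\I xz}Z_1v .
\end{equation}

\begin{La}\label{LaZ}
Put $C=\exp\int_0^\xi\|v(t)\|dt$. For $0\le x\le\xi$ and $\eta=\Im z>0$,
\begin{equation}\label{est}
\|Z_1(x,z)\|\le\|Z_2(x,z)\|\le C\E^{-2\eta x}.
\end{equation}
The first inequality at $x=0$ says that $\|\vp(z)\|\le1$.
\end{La}

\bpr
Equation \eqref{sys} gives $(Y^*jY)'=-2\eta Y^*Y$. Thus $Y^*jY$ is nonincreasing in $x$. It is also summable on $(0,\infty)$, and therefore
\begin{equation}\label{pos}
Y^*jY=Y_1^*Y_1-Y_2^*Y_2\ge0,
\end{equation}
where $Y_1$ and $Y_2$ are the upper and lower blocks of $Y$. Since $Y$ has rank $m_1$, it follows that $Y_1$ is invertible and $\|Y_2Y_1^{-1}\|\le1$. By \eqref{Y} and \eqref{Z} we have $ZY=0$, that is, $Z_1=-Z_2Y_2Y_1^{-1}$. This proves the first inequality. The second one now follows from Gronwall's lemma, applied to the second equation in \eqref{Zb} with $Z_2(0,z)=I_{m_2}$.
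\epr

\noindent\textit{Proof of Proposition \ref{PnW}.}
Integrate the first equation in \eqref{Zb} over $(t,\xi)$ and use \eqref{est}. On the whole line $\Im z=\eta$ we obtain
\[
\|\E^{-2\I tz}Z_1(t,z)\|\le\delta_\eta(t):=C\E^{-2\eta(\xi-t)}+C\int_t^\xi \E^{-2\eta(x-t)}\|v(x)\|\,dx .
\]
The functions $\delta_\eta$ are uniformly bounded, and $\delta_\eta(t)\to0$ as $\eta\to\infty$ for each $t<\xi$. Hence, by dominated convergence,
\[
\ve(\eta):=\int_0^\xi\delta_\eta(t)\|v(t)\|\,dt
\]
is bounded for $\eta>0$ and tends to zero as $\eta\to\infty$.

Let $G(z)$ be the right-hand side of \eqref{W}; it is holomorphic in $\BC_+$. Let $g_t$ equal $g$ on $(t,\xi)$ and zero elsewhere. Integrating the second equation in \eqref{Zb}, substituting the result into $G$ and changing the order of integration, we get
\[
G(z)-(\clf g)(z)=-\I\int_0^\xi \E^{-2\I tz}Z_1(t,z)\,v(t)\,(\clf g_t)(z)\,dt .
\]
Since $|\clf g_t|_\eta=\|g_t\|_\eta\le\|g\|_\eta$, Minkowski's integral inequality yields
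\begin{equation}\label{key}
|G-\clf g|_\eta\le\ve(\eta)\|g\|_\eta,\qquad \eta>0 .
\end{equation}
In particular, $\sup_{\eta>0}|G|_\eta\le(1+\sup\ve)\|g\|_0$. By the Paley--Wiener theorem, $\clw$ is well defined and bounded, and \eqref{key} gives
\[
\|W_\xi g-g\|_\eta\le\|\clw g-g\|_\eta\le\ve(\eta)\|g\|_\eta .
\]
Choose $\eta$ with $\ve(\eta)<1$. On $L^2_{m_2}(0,\xi)$ the norm $\|\cdot\|_\eta$ is equivalent to the usual one, so the Neumann series inverts $W_\xi$.
\epr

\section{Dirac system: the Hamiltonian}

Let $\psi$ be a bounded holomorphic matrix function in $\BC_+$. By the Paley--Wiener theorem, $M_\psi:=\clf^{-1}\psi\,\clf$ is a bounded operator between the corresponding spaces $L^2_r(0,\infty)$, and $\clf^{-1}(\psi/z)$ is a well-defined function with finite norms $\|\cdot\|_\eta$ for all $\eta>0$. Multiplication by $\E^{2\I\xi z}$ corresponds under $\clf$ to the right shift by $\xi$. Therefore
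\begin{equation}\label{shift}
P_\xi M_\psi=0,\quad P_\xi\clf^{-1}(\psi/z)=0
\qquad\text{if $\E^{-2\I\xi z}\psi(z)$ is bounded in $\BC_+$.}
\end{equation}

We now introduce the data of the inverse problem. Put
\begin{equation}\label{Phi}
\Phi_1:=\clf^{-1}\Big(\frac{\vp(z)}{2\I z}\Big),\quad\text{that is,}\quad
\vp(z)=2\I z\int_0^\infty\E^{2\I xz}\Phi_1(x)\,dx .
\end{equation}
Under $\clf$, integration from $0$ to $x$ becomes division by $-2\I z$. Hence $\int_0^xM_\vp f=-\int_0^x\Phi_1(x-t)f(t)\,dt$. It follows that $P_\xi M_\vp=T_\xi P_\xi$, where
\begin{equation}\label{T}
(T_\xi f)(x):=-\frac{d}{dx}\int_0^x\Phi_1(x-t)f(t)\,dt
\end{equation}
is a bounded operator from $L^2_{m_1}(0,\xi)$ to $L^2_{m_2}(0,\xi)$. Define an operator $S_\xi$ in $L^2_{m_2}(0,\xi)$ and an operator $\Pi_\xi$ from $\BC^m$ to $L^2_{m_2}(0,\xi)$ by
\begin{equation}\label{SPi}
S_\xi:=I-T_\xi T_\xi^*,\qquad
(\Pi_\xi c)(x):=\begin{bmatrix}\Phi_1(x)&I_{m_2}\end{bmatrix}c .
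\end{equation}
Both depend only on the restriction of $\Phi_1$ to $(0,\xi)$.

\begin{Tm}\label{TmH}
We have
\begin{equation}\label{fact}
\Pi_\xi c=W_\xi(\gamma c)\quad(c\in\BC^m),\qquad S_\xi=W_\xi W_\xi^* .
\end{equation}
Consequently, $S_\xi$ is positive and boundedly invertible, and
\begin{equation}\label{H}
\Pi_\xi^*S_\xi^{-1}\Pi_\xi=\int_0^\xi H(x)\,dx .
\end{equation}
\end{Tm}

\bpr
From \eqref{Z'} and $u_0'=\I jVu_0$ we obtain two Lagrange identities, in which the terms with $V$ cancel:
\begin{align}
\big(Z(x,z)u_0(x)\big)'&=2\I z\,Z_2(x,z)\gamma(x),\label{L1}\\
\big(Z(x,z)jZ(x,w)^*\big)'&=2\I(\ov w-z)\,Z_2(x,z)Z_2(x,w)^*\qquad(z,w\in\BC_+).\label{L2}
\end{align}
We integrate each of them over $(0,\xi)$. The boundary terms at $\xi$ involve $\psi(z):=Z(\xi,z)$, and by Lemma~\ref{LaZ} this function satisfies the condition in \eqref{shift}.

Identity \eqref{L1} gives
\[
(\clf\,\clw\gamma)(z)=\frac{1}{2\I z}\begin{bmatrix}\vp(z)&-I_{m_2}\end{bmatrix}+\frac{\psi(z)u_0(\xi)}{2\I z}.
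\]
The first term on the right is the transform of $\begin{bmatrix}\Phi_1&I_{m_2}\end{bmatrix}$. Applying $P_\xi\clf^{-1}$ and using \eqref{shift}, we get the first equality in \eqref{fact}.

Identity \eqref{L2} gives
\begin{equation}\label{ker}
\int_0^\xi Z_2(x,z)Z_2(x,w)^*dx=\frac{I_{m_2}-\vp(z)\vp(w)^*+\psi(z)j\psi(w)^*}{2\I(\ov w-z)} .
\end{equation}
Let $e_w(x)=\E^{-2\I\ov wx}$. For $c\in\BC^{m_2}$ we have $(f,e_wc)=c^*(\clf f)(w)$. Hence the functions $e_wc$ span a dense subspace of $L^2_{m_2}(0,\infty)$, and
\[
\clw^*(e_wc)=Z_2(\cdot,w)^*c,\qquad M_\psi^*(e_wc)=e_w\psi(w)^*c,\qquad (e_w,e_z)=\frac1{2\I(\ov w-z)} .
\]
The middle formula also holds with $\vp$ in place of $\psi$. So \eqref{ker} says that the bounded operators on the two sides of
\[
\clw\clw^*=I-M_\vp M_\vp^*+M_\psi jM_\psi^*
\]
have the same sesquilinear form on all pairs $e_wc$, $e_zd$. They are therefore equal. Multiply by $P_\xi$ on the left and by $P_\xi^*$ on the right. Since $P_\xi M_\vp=T_\xi P_\xi$ and $P_\xi M_\psi=0$, we get the second equality in \eqref{fact}.

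By Proposition~\ref{PnW}, $S_\xi$ is boundedly invertible and $W_\xi^*S_\xi^{-1}W_\xi=I$. Thus $(S_\xi^{-1}\Pi_\xi c,\Pi_\xi c)=(\gamma c,\gamma c)$ for all $c\in\BC^m$, which is \eqref{H}.
\epr

\section{Solution of the inverse problem}

It remains to pass from $H$ to $v$. The equation $u_0'=\I jVu_0$ implies
\begin{equation}\label{ju}
u_0^*ju_0=j=u_0ju_0^* .
\end{equation}
Since $u_0^*(I_m-j)u_0=2H$, we have $u_0^*u_0=j+2H$. The matrix $\I jV$ is Hermitian, so differentiation gives $u_0^*u_0'=H'$. Hence
\begin{equation}\label{ode}
u_0'=u_0\,(j+2H)^{-1}H',\qquad u_0(0)=I_m .
\end{equation}
This linear equation has a locally summable coefficient, so it determines $u_0$. Finally, $\beta'=\I v\gamma$ by \eqref{sys} and $\gamma j\gamma^*=-I_{m_2}$ by \eqref{ju}, whence $v=\I\beta'j\gamma^*$. This completes the proof of Theorem~\ref{Main}, in the following explicit form.

\begin{Tm}\label{TmIP}
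A locally summable potential $v$ is obtained from the Weyl function $\vp$ in three steps.
\begin{enumerate}
\item Find $\Phi_1$ from \eqref{Phi} by Fourier inversion, and form $S_\xi$ and $\Pi_\xi$ by \eqref{T} and \eqref{SPi}.
\item Compute $H(\xi)=\dfrac{d}{d\xi}\big(\Pi_\xi^*S_\xi^{-1}\Pi_\xi\big)$ for $\xi>0$.
\item Solve \eqref{ode} and split the solution as in \eqref{bg}. Then $v=\I\beta'j\gamma^*$ almost everywhere.
\end{enumerate}
\end{Tm}

The procedure in \cite[Theorem 4.4 and Remark 4.5]{Sa15} describes $S_\xi$ and the last step differently. The next remark derives those descriptions too.

\begin{Rk}\label{RkS}\normalfont
(a) Let $A=-\I\int_0^x\cdot\,dt$. \emph{The operator $S_\xi$ is the only bounded solution of}
\[
AS_\xi-S_\xi A^*=\I\,\Pi_\xi j\Pi_\xi^* .
\]
Indeed, \eqref{T} gives $AT_\xi=T_\xi A$ and $T_\xi I_{m_1}=-\Phi_1$. Since $A-A^*=-\I\int_0^\xi\cdot\,dt$, we get
\[
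AS_\xi-S_\xi A^*=(A-A^*)-T_\xi(A-A^*)T_\xi^*=\I\,\Pi_\xi j\Pi_\xi^* .
\]
The difference $X$ of two solutions satisfies $AX=XA^*$, and so
\[
A(I-zA)^{-1}X=XA^*(I-zA^*)^{-1},\qquad z\in\BC .
\]
Here $A(I-zA)^{-1}=-\I\int_0^x\E^{-\I z(x-t)}\cdot\,dt$. Thus the left-hand side is bounded for $\Im z\le0$, and the right-hand side for $\Im z\ge0$. By Liouville's theorem both are constant. Hence $A^2X=0$, and $X=0$.

(b) Suppose that $v$ is square-summable on $(0,\xi)$. Integrating the first equation in \eqref{Zb}, we get $\vp+Z_1(\xi,\cdot)=\I\clf\,\clw v^*$. Division by $2\I z$ and \eqref{shift} give $\Phi_1(x)=-\I\int_0^xW_\xi v^*$ for $x<\xi$. So $\Phi_1$ is absolutely continuous, $\Phi_1(0)=0$, and $\Phi_1'$ is square-summable. Now $T_\xi$ is convolution with $-\Phi_1'$, and
\[
(S_\xi f)(x)=f(x)-\int_0^\xi\int_0^{\min(x,t)}\Phi_1'(x-r)\Phi_1'(t-r)^*\,dr\,f(t)\,dt .
\]
The substitution $\zeta=x+t-2r$ turns this into the formula of \cite{Sa15}.

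(c) Split $\beta$, $\gamma$ and $H$ into blocks in accordance with $j$. By \eqref{ju}, the blocks $\beta_1$ and $\gamma_2$ are invertible, $\sigma:=\gamma_2^{-1}\gamma_1=H_{22}^{-1}H_{21}$ satisfies $\|\sigma\|<1$, and
\[
\beta=\beta_1\begin{bmatrix}I_{m_1}&\sigma^*\end{bmatrix},\qquad
\gamma=\gamma_2\begin{bmatrix}\sigma&I_{m_2}\end{bmatrix}.
\]
By \eqref{sys} and \eqref{ju}, $\beta'j\beta^*=0$ and $\gamma'j\gamma^*=0$, that is,
\[
\beta_1'=\beta_1(\sigma')^*\sigma(I_{m_1}-\sigma^*\sigma)^{-1},\qquad
\gamma_2'=\gamma_2\sigma'\sigma^*(I_{m_2}-\sigma\sigma^*)^{-1}.
\]
With $\beta_1(0)=I_{m_1}$ and $\gamma_2(0)=I_{m_2}$, these are the equations used in \cite{Sa15} instead of \eqref{ode}.
\end{Rk}

The local Borg--Marchenko theorem \cite[Theorem 4.6]{Sa15}, a result of the type discovered by Simon \cite{Si}, also extends to summable potentials. Call a function $\vp$, holomorphic in $\BC_+$, a Weyl function on $[0,L]$ if \eqref{pos} holds at $x=L$ for all $z\in\BC_+$. This covers the Weyl function on $[0,\infty)$, as well as the M\"obius transformations that serve as Weyl functions on an interval in \cite{Sa15}. As $Y^*jY$ is nonincreasing, \eqref{pos} then holds on $[0,L]$. Square-summability of $Y$ was used only to obtain \eqref{pos}, so Theorem~\ref{TmIP} recovers $v$ on $(0,L)$ from any such $\vp$.

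\begin{Tm}\label{TmBM}
Let $v$ and $\wh v$ be summable on $[0,L]$, with Weyl functions $\vp$ and $\wh\vp$ on this interval. Fix $0<l\le L$ and $c\in\BR$. If for each $\xi\in(0,l)$ the function $\E^{-2\I\xi z}\big(\vp(z)-\wh\vp(z)\big)$ stays bounded as $z\to\infty$ in $\BC_+$ along the ray $\Re z=c\,\Im z$, then $v=\wh v$ almost everywhere on $(0,l)$.
\end{Tm}

\bpr
By Lemma~\ref{LaZ}, the norm of this function is at most $2\E^{2\xi\Im z}$. So it is bounded for $0<\Im z\le1$ and has at most exponential growth. The ray cuts the half-plane $\Im z\ge1$ into two angles of opening less than $\pi$, and the function is bounded on their sides. By the Phragm\'en--Lindel\"of theorem it is bounded in $\BC_+$. Now \eqref{shift} shows that $\vp$ and $\wh\vp$ give the same $\Phi_1$ on $(0,\xi)$. Hence they give the same $S_\xi$ and $\Pi_\xi$ for all $\xi<l$, and Theorem~\ref{TmIP} applies.
\epr

\begin{Rk}\label{RkL}\normalfont
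Uniqueness alone, without a procedure, follows from Lemma~\ref{LaZ} by the Liouville argument of Borg and Bennewitz \cite{Be} (compare \cite{BEKT} for $2\times2$ Dirac systems). Let $v$ and $\wh v$ have the same Weyl function on $[0,\infty)$, and mark the objects attached to $\wh v$ with a hat. Fix $x$ and let $\eta=\Im z>0$. Gronwall's lemma gives $u^{\pm1},\wh u^{\pm1}=O(\E^{\eta x})$, uniformly in $\BC_+$. It also gives $Y=O(\E^{-\eta x})$, because $Y_1'=\I(zI_{m_1}+vY_2Y_1^{-1})Y_1$ and $\|Y_2Y_1^{-1}\|\le1$. Together with \eqref{est}, this shows that the entire function
\[
R:=u\wh u^{-1}=Y\begin{bmatrix}I_{m_1}&0\end{bmatrix}\wh u^{-1}+\E^{-\I xz}u\begin{bmatrix}0\\I_{m_2}\end{bmatrix}\wh Z
\]
is bounded in $\BC_+$. By symmetry, so is $R^{-1}$. The identity $u(x,\ov z)^*ju(x,z)=j$ and its analogue for $\wh u$ give $R(x,\ov z)^*=jR(x,z)^{-1}j$. So $R$ is bounded in $\BC$ and does not depend on $z$. In the equation
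\[
R'=\I z(jR-Rj)+\I(jVR-Rj\wh V)
\]
the coefficient of $z$ must then vanish, so $R$ is block diagonal. Now the left-hand side is block diagonal and the right-hand side is block off-diagonal, so both are zero. Thus $R\equiv I_m$ and $V=\wh V$ almost everywhere.
\end{Rk}

\end{document}
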